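# Remember k vertices: a direct proof of the OBDD bounds for monotone 2-CNFs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razgon proved that the smallest OBDD for the monotone 2-CNF of an $n$-vertex graph of linear upper mim-width $k$ has size between $2^k$ and $n^{O(k)}$, and that both bounds are best possible. We give a short proof that uses no outside result. The OBDD is a single scan that remembers at most $k$ vertices, so no subfunctions or neighbourhood traces need to be counted. One small construction shows that both bounds are tight. It also shows that the optimal exponent is exactly $k+1$.

## 1. Definitions and results

Let $G$ be a graph with $n\ge2$ vertices, none isolated, and let
$$\varphi(G)=\bigwedge_{uv\in E(G)}(u\vee v).$$
Identify an assignment with its set $X$ of false variables. Then $X$ satisfies $\varphi(G)$ exactly when $X$ is independent. We write $S+v$ and $S-v$ for adding and removing a vertex. Logarithms are to base 2.

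An **OBDD for $G$** is a directed acyclic graph with one source and two sinks, *accept* and *reject*. Each non-sink node tests a vertex $v$ and has two outgoing arcs, one for $v\in X$ and one for $v\notin X$. Along every path, the tested vertices strictly increase in one fixed order of $V(G)$; vertices may be skipped. The path followed by $X$ must end in *accept* exactly when $X$ is independent. Let $\operatorname{obdd}(G)$ be the least number of nodes of such a diagram.

Let $U\subseteq V(G)$. Call $P\subseteq U$ **$U$-private** if every $p\in P$ has a neighbour $p'\notin U$ that is adjacent to no other vertex of $P$. Subsets of $U$-private sets are $U$-private. The **width** of a vertex order is the largest size of an independent $U$-private set, over all prefixes $U$. The **linear upper mim-width** $lu(G)$ is the least width of an order. It is at least 1, since $G$ has an edge.

This is Razgon's definition. Indeed, $P$ is independent and $U$-private exactly when it can be matched into $V(G)\setminus U$ by edges $pp'$ that form an induced matching once all edges with both ends outside $U$ are deleted.

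**Theorem 1.** If $k=lu(G)$, then
$$2^k\le \operatorname{obdd}(G)\le n^{k+1}+2.$$

**Theorem 2.** For every $k\ge1$ the following hold.

- **(a)** There are arbitrarily large graphs with $lu(G)=k$ and $\operatorname{obdd}(G)\le(2^k+1)n+2$. There is also such a graph with $n=O(k^2)$, and hence with $\operatorname{obdd}(G)=O(k^22^k)$.
- **(b)** There are arbitrarily large graphs with $lu(G)=k$ and
$$\operatorname{obdd}(G)\ge\left(\frac{n}{16k^2\log n}\right)^{k+1}.$$

The factor $n$ in (a), suppressed in [1], cannot be avoided in an infinite class, because every vertex must be tested somewhere.

### Previous proofs

Razgon [1, Theorem 2] proved $2^k\le\operatorname{obdd}(G)\le n^{O(k)}$ in three stages.

1. A general theorem on OBDDs, quoted from Wegener [2], reduces the problem to counting the subfunctions at each prefix $U$.
2. The satisfiable subfunctions are put in bijection with the *traces* $N(S)\setminus U$ of independent sets $S\subseteq U$.
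3. The traces are counted. The upper bound uses two inductive claims.

Bergougnoux, Korhonen and Razgon [3, first lemma of Section 3] shortened stage 3 to one paragraph, by repeatedly deleting vertices that have no private neighbour. Their lemma together with stages 1 and 2 is the simplest earlier proof I know. It gives the upper bound $O(n^{k+1})$.

For tightness of the lower bound, [1, Section 5] uses grids and known results on pathwidth. For tightness of the upper bound, it develops "grids of skewed graphs" through four definitions and three lemmas. These graphs satisfy $r\le lu(G)\le r+2$ and $\operatorname{obdd}(G)\ge n^{r/2}$. The argument there actually yields $n^{r-o(1)}$.

### What is new

- **A direct proof of Theorem 1.** It needs neither the general OBDD theorem, nor the bijection, nor a trace-counting lemma. The definition of width is itself the transition rule of the diagram, and one invariant proves correctness. The new part is the proof, not the order of magnitude of the bound.
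- **One construction for both tightness statements.** It replaces the skewed grids and the pathwidth results, and its width is determined exactly.
- **The optimal exponent.** For graphs of width at most a fixed $k$, the arguments above place the worst-case exponent of $n$ between $k-2$ and $k+1$. Theorem 2(b) shows that it is $k+1$.

The elementary ingredients are known. That a vertex without a private neighbour can be discarded is used in [1, 3], and earlier for mim-width by Belmonte and Vatshelle [4]. The lower bound is the standard cut-and-paste argument. The distinction between connected pieces that a cut splits and those that it leaves whole also appears in [1, Section 5] and [5, Section 7].

## 2. Proof of Theorem 1

### Upper bound

Number the vertices $1,\dots,n$ in an order of width $k$. Scan them while remembering an independent set $S$ of at most $k$ earlier vertices, initially empty. At vertex $v$:

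- If $v\notin X$, do nothing.
- If $v\in X$ and $v$ has a neighbour in $S$, reject.
- Otherwise add $v$ to $S$. If now $|S|=k+1$, then by the definition of width $S$ is not $\{1,\dots,v\}$-private. So for some $s\in S$, every neighbour of $s$ after $v$ also has a neighbour in $S-s$. Forget the least such $s$.

Accept if the scan finishes.

When the scan reaches $v$, **the sets $S$ and $X\cap\{1,\dots,v-1\}$ have the same neighbours in $\{v,\dots,n\}$.** Indeed, both start empty, the same vertices are added to both, and forgetting $s$ loses no unread neighbour. Hence the scan rejects exactly when some vertex of $X$ has an earlier neighbour in $X$.

The states $(v,S)$ and the two sinks therefore form an OBDD for $G$. (Discard unreachable states and, if desired, bypass states whose two arcs have the same head.) There are $n$ choices for $v$. There are at most $n^k$ choices for $S\subseteq\{1,\dots,n-1\}$: list its members and pad the list to length $k$ with the symbol $n$. So there are at most $n^{k+1}+2$ nodes.

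### Lower bound

Take any OBDD for $G$ and a prefix $U$ of its order. The **exit node** of $S\subseteq U$ is the first node on the path of $S$ that does not test a vertex of $U$. It may be a sink.

> $(*)$ If $P$ is $U$-private, then distinct independent subsets of $P$ have distinct exit nodes.

To see this, let $S,T\subseteq P$ be independent, with $p\in S\setminus T$. If they had the same exit node, then $S+p'$ and $T+p'$ would both reach that node. These two inputs agree outside $U$, so they would end in the same sink. But $T+p'$ is independent and $S+p'$ is not.

Every order has a prefix $U$ with an independent $U$-private set of size $k$. By $(*)$, its $2^k$ subsets give $2^k$ distinct nodes. ∎

## 3. Proof of Theorem 2

### The construction

Start with a graph $F$ on a nonempty vertex set $C$. For each $j=1,\dots,q$, add a *centre* $z_j$ and, for each $c\in C$, a *leaf* $c_j$. Make each triple $\{c,c_j,z_j\}$ a triangle. The resulting graph $G$ has
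$$n=|C|+q(|C|+1)$$
vertices. We call $z_j$ together with its leaves *star $j$*. No edge joins two different stars.

**A good order.** List $C$ first and then the stars one by one, each centre before its leaves. In any prefix, the vertices with a neighbour outside the prefix lie in $C+z_j$ for a single $j$. The independent subsets of $C+z_j$ are those of $F$, together with $\{z_j\}$. Thus
$$lu(G)\le\alpha(F),\tag{1}$$
where $\alpha(F)$ is the independence number of $F$.

**An arbitrary order.** Relative to a prefix $U$, each star is inside $U$, outside $U$, or split. Each possibility supplies a private set.

- **(Split)** If $h$ stars are split, choose in each an edge with exactly one end in $U$. These $h$ ends form an independent $U$-private set.
- **(Out)** If star $j$ is outside $U$, then $C\cap U$ is $U$-private. The private neighbour of $c$ is $c_j$.
- **(In)** If star $i$ is inside $U$, then $\{c_i:c\in C\setminus U\}$ is independent and $U$-private. The private neighbour of $c_i$ is $c$.

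### Part (a): $F$ has $k$ vertices and no edges

Take any $q>k$. Given an order, let $U$ be the shortest prefix containing a whole star. It contains only one whole star.

If all the other stars are split, then (Split) gives width at least $q-1\ge k$. Otherwise some star is outside $U$. Since $F$ has no edges, the union of the sets in (Out) and (In) is then independent and $U$-private, and it has $k$ vertices. With (1), this gives $lu(G)=k$.

Now run the scan of Section 2 in the good order, but remember exactly those scanned members of $X$ that still have an unread neighbour. The same invariant holds. At each step the memory is one of the $2^k+1$ independent subsets of $C+z_j$, where $j$ depends only on the step. Hence $\operatorname{obdd}(G)\le(2^k+1)n+2$.

Large $q$ gives arbitrarily large graphs, and $q=k+1$ gives $n=k+(k+1)^2$.

### Part (b): $F$ is a disjoint union of $k$ cliques of size $3t$

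Put $q=\lceil(k+1)\log t\rceil$, and take any $t\ge2$ large enough that $q\le t$. Fix an order and an OBDD respecting it. We show that the width is at least $k$ and the size is at least $t^{k+1}$.

Count the vertices of $C$ from the end of the order, and consider the $t$ vertices $v$ in positions $t+1,\dots,2t$. For each, let $U_v$ be the set of all vertices of $G$ before $v$. It omits at least $t$ vertices of $C$ and contains at least $t$ vertices of every clique of $F$.

*Case 1: for some such $v$, no star is outside $U_v$.* Then all $q$ stars are split, or one is inside. By (Split) or (In), there is an independent $U_v$-private set of size $q$. So the width is at least $q\ge k$, and by $(*)$ the size is at least $2^q\ge t^{k+1}$.

*Case 2: for every such $v$, some star is outside $U_v$.* By (Out), $C\cap U_v$ is $U_v$-private. It has at least $t^k$ subsets $S$ consisting of one vertex from each clique. These are independent, so the width is at least $k$. By $(*)$ they have distinct exit nodes.

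Each such $S$ is accepted while $S+v$ is rejected, so the path of $S$ tests $v$. As $v$ is the first vertex after $U_v$, this test is at the exit node. Thus at least $t^k$ nodes test $v$. The $t$ choices of $v$ give at least $t^{k+1}$ nodes.

With (1), we obtain $lu(G)=k$ and $\operatorname{obdd}(G)\ge t^{k+1}$. Finally,
$$n\le(q+1)(3kt+1)\le(4k\log t)(4kt)\le16k^2\,t\log n,$$
which gives the stated bound. ∎

## 4. Remark: the trace bound

Razgon's auxiliary bound on traces [1, Theorem 1] was not needed above, but the same scan recovers it. Fix any $U\subseteq V(G)$, and let $r$ be the largest size of an independent $U$-private set. Scan an independent set $X\subseteq U$ with a memory of $r$ vertices, always judging privacy with respect to this fixed $U$. The final memory $S$ satisfies $N(S)\setminus U=N(X)\setminus U$. So the number of traces is at most
$$\sum_{j=0}^{r}\binom{|U|}{j}\le n^{r+1}.$$
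For a single fixed cut, this is essentially the argument of [3].
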